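\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\AG}{A_{\mathrm{AG}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\title{The Bloch constant is smaller than $0.47185$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Bloch constant is smaller than $0.47185$. It therefore lies
more than $10^{-5}$ below the Ahlfors--Grunsky value; the gap known before was
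$1.3\times10^{-9}$. The proof deforms the Ahlfors--Grunsky surface along
eighteen strips without changing the circumradius of any triangle, and it
needs no numerical integration. We also show that the analogous triangle
function fails to be extremal for every finite order of branching.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be holomorphic and nonconstant on the unit disk $\D$. Its Bloch radius
$b(f)$ is the supremum of the radii of the Euclidean disks on which $f$ has a
holomorphic inverse branch with values in $\D$. The Bloch constant is
\[
\B=\inf\{b(f): f(0)=0,\ f'(0)=1\}.
\]
It is positive by a theorem of Bloch~\cite{Bloch}. Ahlfors~\cite{Ahlfors}
proved that $\B\geq\sqrt3/4$. After improvements by Bonk~\cite{Bonk},
Chen and Gauthier~\cite{CG} and others, Wikstr\"om~\cite{Wikstrom} obtained
$\B\geq\sqrt3/4+0.0153$.

In the other direction, Ahlfors and Grunsky~\cite{AG} used a triangle function
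to prove
\[
\B\leq\AG:=\frac{\Gamma(1/3)\Gamma(11/12)}{\sqrt{1+\sqrt3}\,\Gamma(1/4)}
=0.4718616534\ldots,
\]
and they expected this to be the true value. Their function is a local
minimizer for several restricted classes of variations; see
Yamada~\cite{Yamada}, Yanagihara~\cite{Yanagihara}, and Baernstein and
Vinson~\cite{BV}. The conjecture was recently disproved by Zhang~\cite{Zhang},
who sheared a strip of triangles in the Ahlfors--Grunsky surface. With a
periodic shear and interval arithmetic he also obtained the explicit bound in
Table~\ref{tab:bounds}, which is the best that we know of in the literature.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|}
\hline
Upper bound for $\B$ & Reference\\
\hline
$\B\leq\AG$ & Ahlfors--Grunsky~\cite{AG}\\
$\B<\AG-1.3\times10^{-9}$ & Zhang~\cite{Zhang}\\
$\B<\AG-1.17\times10^{-5}$ & Theorem~\ref{thm:main}\\
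\hline
\end{tabular}
\caption{Upper bounds for the Bloch constant.}
\label{tab:bounds}
\end{table}

Our main result enlarges the known gap by a factor of about $9000$.

\begin{thm}\label{thm:main}
There is a holomorphic function $f$ on $\D$ with $f(0)=0$, $f'(0)=1$ and
$b(f)<\AG\exp(-2.5\times10^{-5})$. In particular,
\[
\B<0.47185.
\]
\end{thm}

The numerical input consists of values of elementary functions, which can be
checked on a pocket calculator. We do not determine $\B$, and we do not expect
the bound to be sharp.

The method also extends Zhang's inequality $\B<\AG$ to higher orders of
branching. For an integer $N\geq2$, let $\B_N$ be the infimum of $b(f)$ over
the normalized functions whose critical points all have local degree at
least $N$. Such constants were studied by Minda~\cite{Minda}. Let $A_N$ be the
Bloch radius of the normalized function that maps a regular hyperbolic triangle
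with center $0$ and angles $\pi/(3N)$ onto a Euclidean equilateral triangle and
is continued by reflection. Then $\B_N\leq A_N$, $\B_2=\B$ and $A_2=\AG$.

\begin{thm}\label{thm:higher}
For every integer $N\geq2$ we have $\B_N<A_N$.
\end{thm}

\medskip
\noindent\textbf{Sketch of the proof.}
The Ahlfors--Grunsky surface consists of equilateral triangles, and each of
them lies in three straight strips. We attach a small angle to each strip, and
in every triangle of the strip we move one vertex along the circumcircle by
that angle. The circumradii do not change, even where strips cross, so the
radius of univalent disks does not increase. It remains to control the
derivative at the origin after uniformization.

The first variation due to one strip is given, to high accuracy, by a single
Fourier coefficient. We read off this coefficient by comparing one hyperbolic
angle with the corresponding Euclidean angle. To find the second variation we
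subtract from the deformation of each strip a hyperbolic translation along its
axis. The main terms are then elementary and the errors are small. They show
that crossing strips which are turned in the same sense cost less together
than separately. Eighteen strips, six at each vertex of the central triangle,
give Theorem~\ref{thm:main}.

The idea of deforming along a strip, and the argument that bounds univalent
disks by circumradii, are taken from~\cite{Zhang}. Deformations with constant
circumradius are familiar from the theory of planar isoradial graphs, where the
strips are called train tracks; see Kenyon and Schlenker~\cite{KS}. The
hyperbolic model that we subtract is the infinitesimal Fenchel--Nielsen twist;
compare Wolpert~\cite{Wolpert}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the analytic tools.
Sections~\ref{sec:surface} and~\ref{sec:deform} describe the surface and its
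deformations, and Section~\ref{sec:strip} studies one strip. In
Section~\ref{sec:variation} we expand the conformal normalization to second
order, and in Section~\ref{sec:terms} we estimate the terms of the expansion.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:explicit} and
Theorem~\ref{thm:higher} in Section~\ref{sec:higher}.

\section{Analytic preliminaries and notation}\label{sec:prelim}

Hyperbolic lengths refer to the metric $2|dz|/(1-|z|^2)$, and $d_\D$ is the
associated distance. We write $\partial,\dbar$ for the Wirtinger derivatives,
$dA$ for Euclidean area, and $\|\cdot\|$ for the norm of $L^2(\D)$. The symbol
$O^*(c)$ stands for a quantity of modulus at most $c$.

\begin{lem}[{\cite{AB}, \cite[Chapter 5]{AIM}}]\label{lem:AB}
Let $\mu\in L^\infty(\D)$ with $\|\mu\|_\infty<1$. There is a homeomorphism $H$
of $\overline\D$, quasiconformal in $\D$ and belonging to $W^{1,2}(\D)$, with
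$H(0)=0$ and $\dbar H=\mu\,\partial H$. If $G\in W^{1,2}_{\rm loc}(\D)$ is a
continuous solution of the same equation, then $G\circ H^{-1}$ is holomorphic.
\end{lem}

\begin{lem}[{\cite{Ahlfors}}]\label{lem:Ahlfors}
Every nonconstant holomorphic $f$ on $\D$ satisfies
$(1-|z|^2)|f'(z)|\leq 4b(f)/\sqrt3$.
\end{lem}

Let $\W=\{P\in W^{1,2}(\D):\Rea P\in W^{1,2}_0(\D)\}$.

\begin{lem}\label{lem:S}
There is a real-linear isometry $S$ of $L^2(\D)$ with $S(\dbar P)=\partial P$
for all $P\in\W$. The real-bilinear form
\[
[g_1,g_2]=\Rea\int_\D g_1\,Sg_2\,dA
\]
is symmetric. If $P\in\W$ is holomorphic near $0$, then
\begin{equation}\label{eq:pompeiu}
\Rea P(0)=-\frac1\pi\Rea\int_\D\frac{\dbar P}{z}\,dA.
\end{equation}
\end{lem}

\begin{proof}
The Jacobian of two real $W^{1,2}$ functions has integral zero if one of them
lies in $W^{1,2}_0$. For $P,P_1,P_2\in\W$ this gives
$\|\partial P\|=\|\dbar P\|$ and
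$\Rea\int(\dbar P_1\partial P_2-\partial P_1\dbar P_2)\,dA=0$.
If $g\in C_c^\infty(\D)$, then
\[
P(z)=-\frac1\pi\int_\D\Bigl(\frac{g(w)}{w-z}
+\frac{z\,\overline{g(w)}}{1-z\bar w}\Bigr)dA(w)
\]
lies in $\W$ and satisfies $\dbar P=g$. By density and the Poincar\'e
inequality, $\dbar$ maps $\W$ onto $L^2(\D)$. This proves the first two
assertions. The last is the real part of the Cauchy--Pompeiu formula.
\end{proof}

\section{The equilateral surface and its tracks}\label{sec:surface}

Put $r_0=1/\sqrt3$ and $h=\sqrt3/2$. Tile $\D$ by closed regular hyperbolic
triangles with angles $\pi/6$, called \emph{faces}, so that one face $\Delta_0$
has center $0$. Let $F$ map $\Delta_0$ conformally onto an equilateral triangle
of side $1$, vertices to vertices, and continue $F$ to $\D$ by reflection. Then
$F$ maps every face homeomorphically onto a triangle of the equilateral tiling
of the plane, and $F'$ has simple zeros at the vertices and no others. Every
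symmetry of the tiling of $\D$ is carried by $F$ to a Euclidean isometry. The
computation of Ahlfors and Grunsky~\cite{AG} is the identity
\begin{equation}\label{eq:AG}
r_0/|F'(0)|=\AG.
\end{equation}

The midpoints of the edges of a face span a smaller regular triangle. Let
$\ell/2$ be its side length and $\gamma$ its angle. Let $a$ be the side length
of a face, $\rho$ its circumradius, and $D$ the distance from a vertex to the
segment joining the midpoints of the two adjacent edges.

\begin{lem}\label{lem:trig}
We have
\[
\cosh^2\frac a2=2+\sqrt3,\qquad \cosh\frac\ell2=\frac{1+\sqrt3}2,\qquad
\cos\gamma=\frac1{\sqrt3},\qquad \cosh\rho=\sinh^2D=1+\frac2{\sqrt3}.
\]
\end{lem}

\begin{proof}
The right triangle with angles $\pi/12$ and $\pi/3$ gives
$\cosh(a/2)=1/(2\sin\frac\pi{12})$ and $\cosh\rho=\cot\frac\pi{12}\cot\frac\pi3$.
The corner triangle of a face has sides $a/2,a/2,\ell/2$, apex angle $\pi/6$
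and base angles $(\pi-\gamma)/2$. The law of cosines gives $\ell$, and the law
of sines gives $\cos^2(\gamma/2)=(3+\sqrt3)/6$. Finally,
$\sinh D=\sinh(a/2)\cos(\gamma/2)$.
\end{proof}

We shall use the values
\[
\ell=1.66288\ldots,\qquad \nu:=2\pi/\ell=3.77848\ldots,\qquad
p:=e^{-\pi\nu/2}=0.0026446\ldots.
\]

A \emph{track} is a complete geodesic through the midpoints of two edges of a
face. Half-turns about edge midpoints are symmetries of the tiling. Hence a
track $T$ crosses a doubly infinite chain of faces, and meets edges only at
their midpoints, at intervals of length $\ell/2$. Let $U_T$ be the union of
these faces. The corresponding Euclidean half-turns show that $F$ maps $U_T$
homeomorphically onto a straight strip of width $h$. Exactly three tracks cross
each face. Two distinct tracks meet if and only if they cross a common face. In
that case they meet at the midpoint of an edge, and their common faces are the
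two faces containing that edge.

We orient every track so that $0$ lies on its right. Translation by $\ell$
along $T$ changes $F$ into $F+e_T$, where $|e_T|=1$. Let $\chi_T$ be the
continuous function that equals $1$ at the vertices to the left of $T$, equals
$0$ at those to the right, and is a real-affine function of $F$ on each face.
It is constant on every face not crossed by $T$. If $m\in T$ is an edge
midpoint, then
\begin{equation}\label{eq:chi}
\chi_T=\frac12+\frac1h\Ima\frac{F-F(m)}{e_T}\qquad\text{on }U_T.
\end{equation}
Define $\eta_T\in(0,\pi/2)$ by $\cot\eta_T=\sinh d_\D(0,T)$. The half-plane to
the left of $T$ is seen from $0$ under the angle $2\eta_T$.

\begin{lem}\label{lem:annulus}
If $\eta_T\leq0.31$, then $U_T\subset\{e^{-0.686}<|z|<1\}$.
\end{lem}

\begin{proof}
The face $\Delta_0$ and its three neighbors form a convex hexagon. Each side
starts at a vertex of $\Delta_0$, at an angle $\pi/4$ with the direction to $0$.
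The distance $d$ from $0$ to the midpoint of a side therefore satisfies
\[
\cosh d=\cosh\rho\cosh(a/2)-\sinh\rho\sinh(a/2)/\sqrt2<2.
\]
Since $\cosh d_\D(0,T)=1/\sin\eta_T>2$, the track crosses none of the four
faces. The hexagon contains the disk about $0$ of hyperbolic radius
$\operatorname{arsinh}(\sinh\rho/\sqrt2)$. The Euclidean radius $r$ of this disk
satisfies $\log(1/r)=\operatorname{arsinh}(\sqrt2/\sinh\rho)=0.6859\ldots$.
\end{proof}

\section{The deformation and its univalent disks}\label{sec:deform}

Assign to each track a real number $s_T$ with $|s_T|\leq0.014$. We assume that
only finitely many $s_T$ are nonzero, and that $\eta_T\leq0.31$ for these
\emph{active} tracks. Set
\begin{equation}\label{eq:G}
G=F+\sum_T ir_0e_T\bigl(e^{-is_T/r_0}-1\bigr)\chi_T.
\end{equation}
This map is locally Lipschitz and equals $F$ near $0$.

\begin{lem}\label{lem:face}
Let $\Delta$ be a face, and let $F(\Delta)$ have center $c$ and vertices
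$c+w_j$, $j=1,2,3$. Let $s_j$ be the parameter of the track that separates the
$j$th vertex from the other two, and put $\theta_j=-s_j/r_0$ and
$\omega_j=(w_j/r_0)^2$. Then $G$ maps $\Delta$ homeomorphically onto a translate
of the triangle with vertices $w_je^{i\theta_j}$, which has circumradius $r_0$.
On $\Delta$ we have $\dbar G=\mu\,\partial G$, where
\begin{equation}\label{eq:mu}
\mu=\frac{\sum_j\omega_je^{i\theta_j}}{\sum_je^{i\theta_j}}\cdot
\frac{\overline{F'}}{F'}.
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the $j$th track. If the $j$th vertex lies to its left, then
$w_j=ir_0e_T$, and $\chi_T$ is $1$ at that vertex and $0$ at the other two.
Otherwise $w_j=-ir_0e_T$ and the values $0$ and $1$ are interchanged. In both
cases the term of $T$ in \eqref{eq:G} moves the $j$th vertex by
$w_j(e^{i\theta_j}-1)$ relative to the others. Tracks that do not cross $\Delta$
contribute constants. Thus $G$ is, up to a constant, the composition of $F$ with
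\[
w\longmapsto \frac w3\sum_je^{i\theta_j}
+\frac{\bar w}3\sum_j\omega_je^{i\theta_j}.
\]
Since $\sum\omega_j=0$ and $|\theta_j|<0.025$, this map is invertible and
preserves orientation, and $|\mu|<0.03$.
\end{proof}

Let $H$ be given by Lemma~\ref{lem:AB} for this $\mu$, and define
\[
\mathcal F=G\circ H^{-1},\qquad
f=\frac{\mathcal F-\mathcal F(0)}{\mathcal F'(0)}.
\]
The map $H$ is conformal near $0$, and $\mathcal F'(0)=F'(0)/H'(0)$. The proof
of the next proposition follows \cite[Section~6]{Zhang}.

\begin{prop}\label{prop:radius}
We have $b(\mathcal F)\leq r_0$, and hence $b(f)\leq\AG|H'(0)|$.
\end{prop}

\begin{proof}
At a vertex $v$, the angles of the twelve image triangles add up to a multiple
of $2\pi$. This sum depends continuously on the parameters, so it is $4\pi$.
Therefore $H(v)$ is a critical point of $\mathcal F$.

Suppose that $g$ is an inverse branch of $\mathcal F$ on a disk with center $w$
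and radius greater than $r_0$. Choose a face $\Delta$ with $g(w)\in H(\Delta)$.
Write $w=\sum t_jG(v_j)$ as a convex combination of the vertices of $G(\Delta)$,
and let $c$ be the circumcenter. Then
$\sum t_j|w-G(v_j)|^2=r_0^2-|w-c|^2$, so $|w-G(v)|\leq r_0$ for some vertex $v$
of $\Delta$. The segment from $w$ to $G(v)$ has two lifts starting at $g(w)$:
one by $g$, and one inside $H(\Delta)$. The set on which they agree is closed.
It is also open, because $\mathcal F'\ne0$ on the range of $g$. Hence $H(v)$
lies in the range of $g$, which is impossible for a critical point. The second
assertion follows from \eqref{eq:AG}.
\end{proof}

Taking all $s_T=0$ and using Lemma~\ref{lem:Ahlfors}, we obtain
\begin{equation}\label{eq:blochnorm}
(1-|z|^2)|F'(z)|\leq4/3.
\end{equation}

\section{The strip coordinate of a track}\label{sec:strip}

In this section we fix a track $T$ and omit it from the notation. Let
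$\zeta=x+iy$ map $\D$ conformally onto $\{|y|<\pi/2\}$ and $T$ onto the
positively oriented real axis. We normalize $\zeta$ so that some vertex of $U_T$
lies on the negative imaginary axis. Then the edge midpoints on $T$ are the
points of $\ell/4+(\ell/2)\Z$. The hyperbolic metric is $|dz|\,2/(1-|z|^2)=|d\zeta|/\cos y$, and
$z=0$ has a coordinate of the form $\zeta_0=x_0-i(\pi/2-\eta)$.

\subsection{The hyperbolic translation}
Up to a rotation,
$z=\sinh\frac{\zeta-\zeta_0}2\big/\cosh\frac{\zeta-\bar\zeta_0}2$. Therefore
\begin{equation}\label{eq:k}
k:=\frac1z\frac{dz}{d\zeta}=\frac{\sin\eta}{\sinh(\zeta-x_0)+i\cos\eta}.
\end{equation}
As a function of $z$, the product $zk$ is the quadratic polynomial vector field
that generates the translations along $T$. In particular, $k$ is purely
imaginary on $\partial\D$ and vanishes at the ends of $T$. If $\eta\leq0.31$,
then $k=O(1-|z|)$ on $U_T$. Put
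\[
M(\lambda)=\lambda\cosh\lambda\eta-\cot\eta\,\sinh\lambda\eta
=\frac{1+\lambda^2}{\sin\eta}\int_0^\eta\sinh\lambda t\,\sin t\,dt,\qquad
\kappa=\frac{\sin^2\eta}{0.716-\sin^2\eta}.
\]

\begin{lem}\label{lem:k}
For real $\lambda\neq0$,
\begin{equation}\label{eq:I}
I(\lambda):=\int_\R e^{i\lambda(x-x_0)}k^2\,dx
=-\frac{2\pi e^{-\pi\lambda/2}M(\lambda)}{\sinh\pi\lambda},
\end{equation}
and $I(0)=-2(1-\eta\cot\eta)$. If $\eta\leq0.31$ and $|y|\leq0.154$, then
$|k|^2\leq\kappa\sech^2(x-x_0)$.
\end{lem}

\begin{proof}
Move the path of integration to $y=\pi/2$, where
$k^2=-\sin^2\eta/(\cosh(x-x_0)+\cos\eta)^2$. Then \eqref{eq:I} follows by
differentiating the classical formula
\[
\int_\R\frac{e^{i\lambda t}\,dt}{\cosh t+\cos\eta}
=\frac{2\pi\sinh\lambda\eta}{\sin\eta\,\sinh\pi\lambda}
\]
with respect to $\eta$. The denominator in \eqref{eq:k} has squared modulus
\[
(\cosh(x-x_0)+\cos\eta\sin y)^2-\sin^2\eta\cos^2y
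\geq\bigl((1-|\sin y|)^2-\sin^2\eta\bigr)\cosh^2(x-x_0),
\]
and $(1-\sin0.154)^2>0.716$.
\end{proof}

\subsection{The Euclidean translation}
Define $\sigma$, $\xi$ and $\varphi$ by
\[
\ell\,\frac{dF}{d\zeta}=e_T(1-\sigma),\qquad 1+\xi=\frac1{1-\sigma},\qquad
\varphi(z)=\frac1{zF'(z)}.
\]
The function $\varphi$ does not depend on $T$, and
\begin{equation}\label{eq:phi}
e_T\varphi=\ell(1+\xi)k,\qquad e_T\varphi(1-\sigma)=\ell k,\qquad
e_T\varphi(1+\sigma)=\ell(1+2\xi)k.
\end{equation}
We also introduce the narrower band
\[
V_T=\Bigl\{z\in U_T:\Bigl|\Ima\frac{F(z)-F(m)}{e_T}\Bigr|\leq\frac1{12}\Bigr\},
\]
where $m$ is as in \eqref{eq:chi}.

\begin{lem}\label{lem:sigma}
There is a number $\alpha\in(0.04595,0.046)$ such that
\begin{equation}\label{eq:sigmareal}
|\Rea\sigma|\leq0.00032,\qquad |\Ima\sigma-\alpha\sin\nu x|\leq2\times10^{-6}
\qquad\text{on }T.
\end{equation}
The band $V_T$ lies in $\{|y|\leq0.154\}$, and on the latter set
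\[
|\sigma-i\alpha\sin\nu\zeta|\leq0.0006,\qquad |\sigma|\leq0.055,\qquad
|d\sigma/d\zeta|\leq0.056\,\nu.
\]
\end{lem}

\begin{proof}
The function $1-\sigma$ is holomorphic on $\{|y|<\pi/2\}$, with period $\ell$
and mean value $1$. Write $1-\sigma=\sum a_ne^{in\nu\zeta}$. The maps
$\zeta\mapsto-\bar\zeta$ and $\zeta\mapsto\ell/2-\zeta$ are symmetries of the
tiling, so $\sigma(-\bar\zeta)=\overline{\sigma(\zeta)}$ and
$\sigma(\ell/2-\zeta)=\sigma(\zeta)$. Thus $a_n\in\R$ and $a_{-n}=(-1)^na_n$.
With $\alpha=-2a_1$, this gives
\begin{equation}\label{eq:series}
\sigma=i\alpha\sin\nu\zeta-2a_2\cos2\nu\zeta-2ia_3\sin3\nu\zeta-\cdots.
\end{equation}
By \eqref{eq:blochnorm}, $|1-\sigma|\leq2\ell/(3\cos y)$. Computing $a_n$ on the
line $y=-\pi/2+1/(n\nu)$, we find
\[
|a_n|\leq\frac{2\ell e\,p^n}{3\sin(1/(n\nu))}\leq11.43\,np^n\qquad(n\geq2).
\]
In particular, $|a_2|<1.599\times10^{-4}$ and $|a_3|<6.4\times10^{-7}$, and
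\eqref{eq:sigmareal} follows.

To find $\alpha$, consider the edge from the vertex on the negative imaginary
axis through the point $\ell/4$. It crosses $T$ at the angle $(\pi-\gamma)/2$,
while its image makes the angle $\pi/3$ with $e_T$. Hence
\begin{equation}\label{eq:angle}
\arg\bigl(1-\sigma(\ell/4)\bigr)=-\Bigl(\frac\pi6-\frac\gamma2\Bigr),\qquad
\tan\Bigl(\frac\pi6-\frac\gamma2\Bigr)=0.045972\ldots.
\end{equation}
Together with \eqref{eq:sigmareal}, this gives the bounds for $\alpha$.

The three estimates on $\{|y|\leq0.154\}$ follow termwise from
\eqref{eq:series}, since $\cosh(0.154\nu)<1.175$ and $\cosh(0.308\nu)<1.76$. The
termwise primitive of \eqref{eq:series} vanishes at $\ell/4$, and in the same
way its modulus is at most $0.055/\nu<0.015$. On the lines $|y|=0.154$ we
therefore have
\[
\ell\Bigl|\Ima\frac{F-F(m)}{e_T}\Bigr|>0.139>\frac\ell{12}.
\]
The band $V_T$ is connected, contains $m$, and does not meet these lines. So it
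lies between them.
\end{proof}

\begin{lem}\label{lem:xi}
On $T$ we have $|\xi|\leq0.04602|\sin\nu x|+0.00034$ and
$1+\xi=\sum c_ne^{in\nu x}$, where $c_n\in\R$, $c_{-n}=(-1)^nc_n$, and
\[
0<c_0\leq1.0004,\qquad c_1\geq0.0229,\qquad |c_n|\leq0.0015\quad(n\geq2).
\]
At every edge midpoint on $T$, $|\arg(1+\xi)|=\pi/6-\gamma/2$ and
$0.0917<2|\Ima\xi|<0.0918$.
\end{lem}

\begin{proof}
The function $\xi$ has the same symmetries as $\sigma$. So the terms with even
$n$ form the real part of $1+\xi$, and those with odd $n$ form the imaginary
part. By \eqref{eq:sigmareal}, $0.99936\leq|1-\sigma|^2\leq1.00276$ on $T$.
This gives the bound for $|\xi|$ and $0.9975\leq\Rea(1+\xi)\leq1.0004$, which
bounds the even coefficients. For the odd ones we use
$\Ima\xi=\Ima\sigma/|1-\sigma|^2$. It differs from $\alpha\sin\nu x$ by less
than $0.0002$. Moreover, $c_1$ is the mean of $\Ima\xi\,\sin\nu x$, so
$c_1\geq\alpha/2.00552-3\times10^{-6}>0.0229$. The last assertion follows from
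\eqref{eq:angle}, \eqref{eq:sigmareal} and the symmetries.
\end{proof}

\section{Conformal normalization and its second variation}\label{sec:variation}

We call the parameters of Section~\ref{sec:deform} \emph{admissible} if they
also satisfy the following conditions.
\begin{enumerate}
\item[(A1)] On every face, $\frac16\sum_{i<j}(s_i-s_j)^2\leq0.0081^2$.
\item[(A2)] If two active tracks are disjoint, each lies to the right of the
other.
\item[(A3)] If two active tracks meet, the half of either track that lies to
the left of the other does not contain that track's nearest point to $0$.
\end{enumerate}
We assume this here and in Section~\ref{sec:terms}. All sums run over active
tracks.

\subsection{An expansion with a cubic remainder}
Put
\[
u=\sum_Ts_Te_T\chi_T,\qquad
\HH(u)=[\varphi\,\dbar u,\varphi\,\dbar u]
-\Rea\int_\D\varphi^2\,\partial u\,\dbar u\,dA,\qquad
Z_T=\int_T(1+\xi_T)k_T^2\,dx.
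\]
The functions $\varphi\,\partial u$ and $\varphi\,\dbar u$ are bounded, by
\eqref{eq:chi}. We use the coarea formula in the form
\begin{equation}\label{eq:coarea}
\int_\D g\,\dbar\chi_T\,dA=\frac i2\int_0^1\int_{\{\chi_T=c\}}g\,dz\,dc,
\end{equation}
where the level curves are oriented like $T$.

\begin{prop}\label{prop:expansion}
We have
\[
\log|H'(0)|\leq\frac\ell{2\pi}\sum_T\Ima\bigl((s_T-ihs_T^2)Z_T\bigr)
-\frac1\pi\HH(u)+1.87\times10^{-6}.
\]
\end{prop}

\begin{proof}
\emph{An exact formula.}
A continuous branch $P$ of $\log(H/z)$ lies in $\W$ and satisfies
$\dbar P=\mu/z+\mu\,\partial P$. By Lemma~\ref{lem:S},
\begin{equation}\label{eq:exact}
-\pi\log|H'(0)|=\Rea\int_\D\frac\mu{z^2}\,dA
+\Bigl[\frac\mu z,\frac\mu z\Bigr]+\Bigl[\frac\mu z,\mu\,\partial P\Bigr],
\qquad \|\partial P\|\leq\frac{\|\mu/z\|}{1-\|\mu\|_\infty}.
\end{equation}

\emph{The remainder.}
Let $\mu_1$ and $\mu_2$ be the linear and quadratic terms of $\mu$ as a function
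of the parameters. Formula \eqref{eq:mu} does not change if a constant is added
to all three $\theta_j$, so we may assume $\sum\theta_j=0$. Put
$\lambda=\frac13\sum\omega_j\theta_j$. Then $\theta_j=2\Rea(\bar\lambda\omega_j)$
and $|\lambda|^2=\frac16\sum_{i<j}(s_i-s_j)^2$, so $|\lambda|\leq t:=0.0081$.
The $\omega_j$ have the same cube, and $\frac13\sum\theta_j^4=6|\lambda|^4$.
Taylor's formula gives
\[
\frac13\sum\omega_je^{i\theta_j}
=i\lambda-\frac{\omega_1^3}2\bar\lambda^2-\frac i2|\lambda|^2\lambda
+O^*\Bigl(\frac{|\lambda|^4}4\Bigr),\qquad
\frac13\sum e^{i\theta_j}=1-|\lambda|^2+O^*(0.34|\lambda|^3).
\]
Dividing, we obtain
\[
|\mu_1|\leq t,\qquad |\mu-\mu_1-\mu_2|\leq0.51t^3,\qquad
|\mu-\mu_1|\leq0.505t^2,\qquad |\mu|\leq1.005t.
\]
By Lemma~\ref{lem:annulus}, these functions are supported in an annulus over
which $|z|^{-2}$ has integral $2\pi\cdot0.686$. Hence the right side of the
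identity in \eqref{eq:exact} differs from
\begin{equation}\label{eq:main2}
\Rea\int_\D\frac{\mu_1+\mu_2}{z^2}\,dA+\Bigl[\frac{\mu_1}z,\frac{\mu_1}z\Bigr]
\end{equation}
by at most
\[
2\pi\cdot0.686\Bigl(0.51+0.505\cdot2.005+\frac{1.005^3}{1-1.005t}\Bigr)t^3
<3.5\pi t^3<1.87\pi\times10^{-6}.
\]

\emph{The main terms.}
The coefficient of $\chi_T$ in \eqref{eq:G} is $e_T(s_T-ihs_T^2+O(s_T^3))$.
Therefore
\[
\frac{\mu_1}z=\varphi\,\dbar u,\qquad
\frac{\mu_1+\mu_2}{z^2}=\sum_T(s_T-ihs_T^2)\frac{e_T\varphi}z\,\dbar\chi_T
-\varphi^2\,\partial u\,\dbar u.
\]
Between $T$ and a level curve $\{\chi_T=c\}$, $0<c<1$, the function $\varphi$ is
holomorphic and $O(1-|z|)$. By \eqref{eq:coarea}, Cauchy's theorem and
\eqref{eq:phi},
\begin{equation}\label{eq:first}
\int_\D\frac{e_T\varphi}z\,\dbar\chi_T\,dA
=\frac i2\int_Te_T\varphi\,\frac{dz}z=\frac{i\ell}2Z_T.
\end{equation}
Substitution in \eqref{eq:main2} completes the proof.
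\end{proof}

\subsection{Narrowing the strips}
Euclidean and hyperbolic translations are close near a track, but not near the
vertices. We therefore replace $\chi_T$ by
\[
\psi_T=\min\bigl\{1,\max\{0,\tfrac12+6h(\chi_T-\tfrac12)\}\bigr\}.
\]
Then $|\nabla\psi_T|=6|F'|\ind_{V_T}$ almost everywhere, and \eqref{eq:coarea}
holds for $\psi_T$ as well. Put $\hat u=\sum s_Te_T\psi_T$.

\begin{lem}\label{lem:narrow}
We have $\HH(u)=\HH(\hat u)$.
\end{lem}

\begin{proof}
Let $v=\hat u-u$ and $\varrho=1-|z|$, and let $\delta$ be the hyperbolic
distance from $z$ to the nearest vertex. The function $(1-|z|^2)|F'|$ is
invariant under the symmetries of the tiling, so it is comparable to $\delta$.
Also $F''=O(\varrho^{-2})$ by \eqref{eq:blochnorm}. The function $v$ vanishes
near $0$ and at all vertices. On its support we thus have
\[
\varphi=O(\varrho/\delta),\qquad \varphi'=O(\delta^{-2}),\qquad
v=O(\delta^2),\qquad |\nabla u|+|\nabla v|=O(\delta/\varrho).
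\]
So $\varphi v$ is Lipschitz and vanishes on $\partial\D$, and
$S(\varphi\,\dbar v)=\partial(\varphi v)$. By the symmetry of $[\cdot,\cdot]$,
\[
\HH(u+v)-\HH(u)=\Rea\int_\D\Bigl(\dbar u\,\partial(\varphi^2v)
-\partial u\,\dbar(\varphi^2v)+\frac12\dbar(\varphi\varphi'v^2)\Bigr)dA.
\]
The integrand is bounded. Apply Stokes' theorem on $\{|z|<r\}$ with small disks
about the vertices removed. The boundary terms are integrals of
$\varphi^2v\,du$ and $\varphi\varphi'v^2\,dz$, and both forms are
$O(\varrho\delta)|dz|$. They vanish when the small disks shrink and $r\to1$.
\end{proof}

\subsection{Localization at the crossings}
Let $T$ and $\tilde T$ be active tracks that meet at $m$. A tilde marks the
objects attached to $\tilde T$. We order the pair so that the angle $\vartheta$
from $T$ to $\tilde T$ lies in $(0,\pi)$; then $\vartheta$ is $\gamma$ or
$\pi-\gamma$. The function $F$ maps $V_T\cap V_{\tilde T}$ bijectively onto a
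rhombus $\Pi$ with center $F(m)$, side $1/(6h)$ and area $1/(36h)$. Let $z_-$
be the initial end of $T$ and $\tilde z_+$ the terminal end of $\tilde T$. On
$V_T\cap V_{\tilde T}$ define the holomorphic function
\begin{equation}\label{eq:Phi}
\Phi(z)=\ell^2\int_{z_-}^z(1+2\xi)k\,d\tilde k
+\ell^2\int_z^{\tilde z_+}(1+2\tilde\xi)\tilde k\,dk
-e_Te_{\tilde T}\varphi^2(\sigma-\tilde\sigma),
\end{equation}
where the paths run in $V_T$ and $V_{\tilde T}$, respectively. Let
$\langle\Phi\rangle$ be the mean of $\Phi\circ F^{-1}$ over $\Pi$.

\begin{prop}\label{prop:local}
With the second sum taken once over each pair of active tracks that meet,
\[
-\frac1\pi\HH(u)\leq-\frac{\ell^2}{4\pi}\sum_Ts_T^2\Ima\int_Tk_T^2\,d\xi_T
+\frac1{2\pi}\sum_{(T,\tilde T)}s\tilde s\,\Ima\langle\Phi\rangle+\mathcal R,
\]
where
\[
\mathcal R=\frac{18}\pi\int_\D\Bigl(\sum_T|s_T\sigma_T|\ind_{V_T}\Bigr)^2
\frac{dA}{|z|^2}.
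\]
\end{prop}

\begin{proof}
The function $P_0=\ell\sum s_T\psi_Tk_T$ is Lipschitz and purely imaginary on
$\partial\D$, so it lies in $\W$. Put
\[
g_1=\sum_Ts_Te_T\varphi\sigma_T\,\dbar\psi_T,\qquad
g_2=\sum_Ts_Te_T\varphi\sigma_T\,\partial\psi_T,\qquad
\Lambda=\ell\sum_Ts_T\psi_T\frac{dk_T}{dz}.
\]
By \eqref{eq:phi}, $\varphi\,\dbar\hat u=\dbar P_0+g_1$ and
$\partial P_0=\varphi\,\partial\hat u-g_2+\Lambda$. Lemma~\ref{lem:S} gives
\[
[\varphi\,\dbar\hat u,\varphi\,\dbar\hat u]
=\Rea\int_\D(\varphi\,\dbar\hat u+g_1)\,\partial P_0\,dA+[g_1,g_1].
\]
Consequently,
\begin{equation}\label{eq:split}
\HH(\hat u)=\Rea\int_\D\Bigl((\varphi\,\dbar\hat u+g_1)\Lambda
+\varphi\,(g_1\partial\hat u-g_2\dbar\hat u)\Bigr)dA
+[g_1,g_1]-\Rea\int_\D g_1g_2\,dA.
\end{equation}
Both $|g_1|$ and $|g_2|$ are at most $3|z|^{-1}\sum|s_T\sigma_T|\ind_{V_T}$. So
the last two terms together have modulus at most $\pi\mathcal R$.

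The first integral in \eqref{eq:split} is a quadratic form in the parameters.
By \eqref{eq:phi}, \eqref{eq:coarea} and Cauchy's theorem, the coefficient of
$s_T^2$ is
\[
\ell^2\int_\D(1+2\xi)k\frac{dk}{dz}\,\psi\,\dbar\psi\,dA
=\frac{i\ell^2}4\int_T(1+2\xi)k\,dk=-\frac{i\ell^2}4\int_Tk^2\,d\xi.
\]
For $T\ne\tilde T$, the coefficient of $s\tilde s$ is the integral of
\[
\ell^2(1+2\xi)k\frac{d\tilde k}{dz}\,\tilde\psi\,\dbar\psi
+\ell^2(1+2\tilde\xi)\tilde k\frac{dk}{dz}\,\psi\,\dbar\tilde\psi
+e_Te_{\tilde T}\varphi^2(\sigma-\tilde\sigma)
(\dbar\psi\,\partial\tilde\psi-\partial\psi\,\dbar\tilde\psi).
\]
If the tracks are disjoint, this vanishes by (A2). Suppose that they meet. Then
$(\psi,\tilde\psi)\circ F^{-1}$ is an orientation-preserving affine map of $\Pi$
onto the unit square. The last bracket is $-i/2$ times the Jacobian of
$(\psi,\tilde\psi)$. In the first term we write
$\tilde\psi=\int_0^1\ind_{\{\tilde\psi>\tilde c\}}\,d\tilde c$ and use
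\eqref{eq:coarea}. The part of $\{\psi=c\}$ on which $\tilde\psi>\tilde c$ runs
from $z_-$ to the point where $(\psi,\tilde\psi)=(c,\tilde c)$. In the second
term the corresponding arc runs from that point to $\tilde z_+$. The coefficient
is therefore $\frac i2\langle\Phi\rangle$. Now apply Lemma~\ref{lem:narrow}.
\end{proof}

\section{The contributions of tracks and crossings}\label{sec:terms}

For an active track, with data $s,\eta,x_0,M,\kappa$ as above, put
\begin{equation}\label{eq:ET}
E_T=-q\bigl(s\sin\nu x_0-2.276\,s^2\cos\nu x_0-0.003|s|\bigr)
+\bigl(0.4586(1-\eta\cot\eta)+0.0048\,\kappa\bigr)s^2.
\end{equation}
Here, by Lemma~\ref{lem:xi},
\begin{equation}\label{eq:q}
q:=\frac{\ell c_1M(\nu)}{\sinh(\pi\nu/2)}\geq2.014\times10^{-4}M(\nu).
\end{equation}

For a pair $(T,\tilde T)$ meeting at $m$, let $d=d_\D(0,m)$. Let $X$ and
$\tilde X$ be the values of $x-x_0$ and $\tilde x-\tilde x_0$ at $m$, so that
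$\cosh d=\cosh X/\sin\eta$. Let $\epsilon=1$ if $\vartheta=\gamma$, and
$\epsilon=-1$ if $\vartheta=\pi-\gamma$. Define
\begin{gather*}
Q=\cosh d\,\log\coth\frac d2-1,\qquad
K=\Rea\bigl(k(m)\tilde k(m)\bigr)
=\frac{\sinh X\sinh\tilde X-\cos\eta\cos\tilde\eta}
{\sin\eta\,\sin\tilde\eta\,\sinh^4d},\\
L=\sin^2\eta\,(1-\tanh|X|)
\Bigl(\frac{2+e^{-2|X|}-\sqrt2\,\epsilon\,e^{-|X|}\cos\eta}3\Bigr)^{1/2},
\end{gather*}
and define $\tilde L$ in the same way. Finally, put
\begin{equation}\label{eq:C}
\begin{gathered}
C=\frac{\ell^2}{2\pi}\Bigl(-\sqrt{2/3}\,Q+0.0917\,\epsilon K\Bigr),\qquad
C^*=0.0326\,(L+\tilde L)\coth^3d+0.0051\min\{\kappa,\tilde\kappa\},\\
E_{T,\tilde T}=Cs\tilde s+C^*|s\tilde s|.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:master}
For admissible parameters,
\[
\log\frac{b(f)}{\AG}\leq\sum_TE_T+\sum_{(T,\tilde T)}E_{T,\tilde T}
+1.87\times10^{-6}.
\]
\end{prop}

We first prove three lemmas.

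\begin{lem}\label{lem:single}
For an active track,
\[
\frac\ell{2\pi}\Ima\bigl((s-ihs^2)Z_T\bigr)
-\frac{\ell^2s^2}{4\pi}\Ima\int_Tk^2\,d\xi
+\frac{18s^2}\pi\int_{V_T}\frac{|\sigma|^2}{|z|^2}\,dA\leq E_T.
\]
\end{lem}

\begin{proof}
Put $Z_n=c_ne^{in\nu x_0}I(n\nu)$. Then $Z_T=\sum Z_n$ and
$\int_Tk^2\,d\xi=\sum in\nu Z_n$. So the first two terms add up to
\[
\frac\ell{2\pi}\sum_{n\in\Z}\Ima\bigl((s-i(h+\pi n)s^2)Z_n\bigr).
\]
By Lemma~\ref{lem:k}, the term $n=0$ equals
$(\ell hc_0/\pi)(1-\eta\cot\eta)s^2$, and $\ell hc_0/\pi<0.4586$. The terms
$n=\pm1$ add up to
\[
-qs\sin\nu x_0+q\bigl(\pi-h\tanh(\pi\nu/2)\bigr)s^2\cos\nu x_0,
\]
and the number in parentheses is $2.2755\ldots$.

Now let $n\geq2$. We have $|I(n\nu)|+|I(-n\nu)|=2\pi M(n\nu)/\sinh(n\pi\nu/2)$.
The integral formula for $M$ and the inequality
$\sinh nt\leq(2\cosh t)^{n-1}\sinh t$ give
\[
\frac{M(n\nu)}{\sinh(n\pi\nu/2)}
\leq n^2(2p\cosh\nu\eta)^{n-1}\frac{M(\nu)}{\sinh(\pi\nu/2)},
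\qquad 2p\cosh\nu\eta<0.0094.
\]
Hence all terms with $|n|\geq2$ contribute at most
\[
q|s|\,\frac{0.0015}{0.0229}\sum_{n\geq2}(1+0.06n)\,n^2\,0.0094^{n-1}
<0.0029\,q|s|.
\]
The remaining $0.0001\,q|s|$ in \eqref{eq:ET} covers the rounding of
$2.2755\ldots$.

In the last integral, $|z|^{-2}dA=|k|^2dx\,dy$. We have
$2|\sin\nu\zeta|^2=\cosh2\nu y-\cos2\nu x$ and
$\int_\R e^{2i\nu t}\sech^2t\,dt=2\pi\nu/\sinh\pi\nu<0.0004$. Therefore
\[
\iint_{|y|\leq0.154}|\sin\nu\zeta|^2\sech^2(x-x_0)\,dx\,dy
\leq\frac{\sinh0.308\nu}\nu+0.0001<0.3826.
\]
By Lemmas~\ref{lem:k} and~\ref{lem:sigma} and Minkowski's inequality, the last
term is at most
\[
\frac{18}\pi\bigl(0.046\sqrt{0.3826}+0.0006\sqrt{0.616}\bigr)^2\kappa s^2
\leq0.0048\,\kappa s^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:value}
For a pair meeting at $m$,
\[
\Bigl|\frac1{2\pi}\Ima\Phi(m)-C\Bigr|
\leq0.0326\,(L+\tilde L)\coth^3d+0.00005\min\{\kappa,\tilde\kappa\}.
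\]
\end{lem}

\begin{proof}
\emph{The hyperbolic term.}
Put $\Omega=k\,d\tilde k-\tilde k\,dk$. Since $k(z_-)=\tilde k(\tilde z_+)=0$,
integration by parts gives
\[
\int_{z_-}^mk\,d\tilde k+\int_m^{\tilde z_+}\tilde k\,dk
=\frac12\int_{z_-}^m\Omega+\frac12\int_{\tilde z_+}^m\Omega.
\]
In the disk coordinate $w=\tanh((\zeta-\zeta(m))/2)$, the translations along $T$
and $\tilde T$ are generated by the fields $(1-w^2)/2$ and
$(e^{i\vartheta}-e^{-i\vartheta}w^2)/2$. Their quotient gives
\begin{equation}\label{eq:ratio}
\tilde k=k\,\bigl(\cos\vartheta+i\sin\vartheta\cosh(\zeta-\zeta(m))\bigr).
\end{equation}
Their Lie bracket is the rotation field $iw\sin\gamma$. In the coordinate $z$
this bracket is $z^2\Omega/dz$. After a rotation we may assume that $m>0$, and
then
\[
\Omega=i\sin\gamma\,\frac{(z-m)(1-mz)}{(1-m^2)z^2}\,dz.
\]
Thus $\Ima\Omega$ is the differential of
\[
\frac{\sin\gamma}{1-m^2}\Bigl(m\Rea\Bigl(\frac1z-z\Bigr)+(1+m^2)\log|z|\Bigr).
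\]
This function vanishes on $\partial\D$ and equals $-Q\sin\gamma$ at
$m=\tanh(d/2)$. So the parts of the integrals in \eqref{eq:Phi} that do not
contain $\xi$ or $\tilde\xi$ contribute $-\ell^2\sqrt{2/3}\,Q$ to $\Ima\Phi(m)$.

\emph{The local term.}
By \eqref{eq:phi}, the last term of \eqref{eq:Phi}, with its sign, is
$\ell^2k\tilde k(\tilde\xi-\xi)$. At $m$, \eqref{eq:phi} and \eqref{eq:ratio}
give
\[
\frac{1+\tilde\xi}{1+\xi}=\frac{e_{\tilde T}}{e_T}\,e^{-i\vartheta}.
\]
Here $e_{\tilde T}/e_T$ is a sixth root of unity, and the left side has argument
at most $\pi/3-\gamma$ in modulus by Lemma~\ref{lem:xi}. So the quotient equals
$e^{i\epsilon(\pi/3-\gamma)}$. By the same lemma, $\tilde\xi=\bar\xi$ and
$\tilde\xi-\xi=2i\epsilon|\Ima\xi|$ at $m$. Moreover,
$|k(m)\tilde k(m)|\leq\min\{\kappa,\tilde\kappa\}$, because
$|k(m)|=|\tilde k(m)|$. The contribution to $\Ima\Phi(m)$ is therefore
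\[
\ell^2\bigl(0.0917\,\epsilon K+O^*(0.0001\min\{\kappa,\tilde\kappa\})\bigr).
\]

\emph{The remaining integrals.}
Since $0.037\ell^2/\pi<0.0326$, it suffices to prove that
\begin{equation}\label{eq:half}
\int_{z_-}^m|\xi k\,d\tilde k|\leq0.037\,L\coth^3d,
\end{equation}
where the path runs along $T$. The integral along $\tilde T$ is treated in the
same way, with the signs of $\vartheta$ and of the direction reversed.

By (A3), $t=|x-x_0|$ ranges over $[|X|,\infty)$ on this half of $T$.
Differentiating \eqref{eq:ratio} and using \eqref{eq:k}, we get
\[
\Bigl|k\frac{d\tilde k}{dx}\Bigr|
=\frac{\sin^2\eta\,\cosh t\,\sqrt{Y}}{(\cosh^2t-\sin^2\eta)^{3/2}}
\leq\sin^2\eta\,\coth^3d\,\sqrt Y\,\sech^2t,
\]
where
\[
Y=\sin^2\gamma\,\frac{\cosh^2X}{\cosh^2t}
+\Bigl(\epsilon\cos\gamma-\sin\gamma\cos\eta\,
\frac{\sinh(t-|X|)}{\cosh t}\Bigr)^2.
\]
Put $\tau=\tanh t$ and $\tau_0=\tanh|X|$, so that $d\tau=\sech^2t\,dt$ and
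$\sinh(t-|X|)/\cosh t=(\tau-\tau_0)\cosh X$. Expanding the square and using
$\cos^2\eta\leq1$, we find
\[
Y\leq1-2(\tau-\tau_0)\cosh X\,
\Bigl(\frac23\sinh|X|+\frac{\sqrt2}3\epsilon\cos\eta\Bigr).
\]
The mean of the right side over $\tau_0<\tau<1$ is the expression under the
square root in the definition of $L$.

Since $m$ is an edge midpoint, $|\sin\nu x|=|\cos\nu(t-|X|)|$. By the second
mean value theorem,
\[
\int_{|X|}^\infty\cos\bigl(2\nu(t-|X|)\bigr)\sech^2t\,dt
\leq\frac{1-\tau_0^2}{2\nu}.
\]
So the mean of $\sin^2\nu x$ over $\tau_0<\tau<1$ is at most
$\frac12+\frac1{2\nu}<0.7952^2$. By Lemma~\ref{lem:xi}, the root mean square of
$|\xi|$ is at most $0.04602\cdot0.7952+0.00034<0.037$. The Cauchy--Schwarz
inequality now gives \eqref{eq:half}.
\end{proof}

\begin{lem}\label{lem:overlap}
For a pair meeting at $m$,
\[
\frac1{2\pi}\bigl|\langle\Phi\rangle-\Phi(m)\bigr|
+\frac{36}\pi\int_{V_T\cap V_{\tilde T}}\frac{|\sigma\tilde\sigma|}{|z|^2}\,dA
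\leq0.00505\min\{\kappa,\tilde\kappa\}.
\]
\end{lem}

\begin{proof}
Differentiate \eqref{eq:Phi} and use \eqref{eq:phi} to eliminate $k$,
$\tilde k$, $\xi$ and $\tilde\xi$. The terms containing $d\varphi$ cancel, and
\[
d\Phi=e_Te_{\tilde T}\varphi^2(\tilde\sigma\,d\sigma-\sigma\,d\tilde\sigma).
\]
By Lemmas~\ref{lem:k} and~\ref{lem:sigma}, on $V_T\cap V_{\tilde T}$ we have
\[
|\varphi|^2\leq A:=\frac{\ell^2\min\{\kappa,\tilde\kappa\}}{0.945^2},\qquad
\Bigl|\frac{d\sigma}{dF}\Bigr|,\ \Bigl|\frac{d\tilde\sigma}{dF}\Bigr|
\leq\frac{0.056\cdot2\pi}{0.945}.
\]
Thus $|d\Phi/dF|\leq0.041A$. The root mean square distance from the center in
$\Pi$ is $1/(6h\sqrt6)<0.0786$. So the first term is at most $0.000513A$. The
map $F$ carries $|z|^{-2}dA$ to $|\varphi|^2$ times area measure on $\Pi$. So
the second term is at most $0.055^2A/(\pi h)<0.001113A$. Finally,
$0.001626\,\ell^2/0.945^2<0.00505$.
\end{proof}

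\begin{proof}[Proof of Proposition~\ref{prop:master}]
Combine Propositions~\ref{prop:radius}, \ref{prop:expansion}
and~\ref{prop:local}, and expand the square in $\mathcal R$. The bands of
disjoint tracks do not meet. The terms that involve one track are bounded by
Lemma~\ref{lem:single}, and those that involve two by Lemmas~\ref{lem:value}
and~\ref{lem:overlap}.
\end{proof}

\section{The explicit bound}\label{sec:explicit}

\subsection{The eighteen tracks}
Let $v$ be a vertex of $\Delta_0$. Number the faces at $v$ counterclockwise as
$\Delta_j$, $j\in\Z/12\Z$, starting from $\Delta_0$. Let $T_j=T_j(v)$ be the
track that separates $v$ from the other two vertices of $\Delta_j$. At each of
the three vertices of $\Delta_0$ we set
\begin{equation}\label{eq:parameters}
s_{T_{\pm3}}=s_{T_{\pm4}}=\pm0.014,\qquad s_{T_{\pm5}}=\pm0.008.
\end{equation}
All other parameters are zero.

The perpendicular from $v$ to $T_j$ has length $D$. The segment from $v$ to $0$
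has length $\rho$, and its direction is obtained from that of the perpendicular
by a clockwise turn through $j\pi/6$. For $3\leq|j|\leq5$ the angle between them
is at least $\pi/2$, so $0$ and $v$ lie on the same side of $T_j$. We normalize
the strip coordinate of $T_j$ by the vertex $v$. Hyperbolic trigonometry then
gives
\begin{equation}\label{eq:position}
\cot\eta=\sinh D\cosh\rho-\cosh D\sinh\rho\cos\frac{j\pi}6,\qquad
\sinh x_0=\sinh\rho\,\sin\eta\,\sin\frac{j\pi}6.
\end{equation}
By Lemma~\ref{lem:trig},
\[
\sinh D\cosh\rho=3.16286\ldots,\qquad \cosh D\sinh\rho=3.38994\ldots,\qquad
\sinh\rho=1.90859\ldots.
\]
The resulting values are listed in Table~\ref{tab:tracks}; in particular,
$\eta<0.31$. Replacing $j$ by $-j$ changes only the sign of $x_0$.

The track $T_j$ crosses $\Delta_{j+1},\Delta_j,\Delta_{j-1}$ in this order. It
meets $T_{j+1}$ on the common edge of $\Delta_j$ and $\Delta_{j+1}$, and it meets
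$T_{j+2}$ on the edge of $\Delta_{j+1}$ opposite to $v$. The sector to the right
of both tracks has angle $\pi-\gamma$ in the first case and $\gamma$ in the
second. Hence at the crossing point
\begin{equation}\label{eq:crossings}
\begin{aligned}
x&=-\ell/4,&\quad\tilde x&=\ell/4,&\quad\epsilon&=1
&\quad&\text{for }(T_j,T_{j+1}),\\
x&=-3\ell/4,&\tilde x&=3\ell/4,&\epsilon&=-1&&\text{for }(T_j,T_{j+2}).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:config}
The parameters \eqref{eq:parameters} are admissible. Active tracks that belong
to different vertices are disjoint. At each vertex, the pairs that meet are
$(T_3,T_4)$, $(T_4,T_5)$, $(T_3,T_5)$, their three mirror images, and
$(T_5,T_{-5})$.
\end{lem}

\begin{proof}
Seen from $v$, the half-plane to the left of $T_j$ occupies the directions
within $\operatorname{arccot}(\sinh D)<\pi/4$ of the bisector of $\Delta_j$. So
the closed left half-planes of two tracks at $v$ are disjoint when their indices
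have cyclic distance at least $3$. This gives the list of pairs at $v$.

The tracks $T_5$ and $T_{-5}$ meet on the ray from $0$ through $v$, and $T_3$ and
$T_4$ meet $T_5$. Seen from $0$, the left half-planes of the six active tracks at
$v$ therefore lie within the angle $2\eta_{T_5}+2\eta_{T_3}<0.94<\pi/3$ of that
ray. The three sectors obtained in this way are disjoint. This proves the second
assertion and (A2).

For every pair that meets, \eqref{eq:crossings} gives $X<0<\tilde X$; see
Table~\ref{tab:pairs}. This is (A3). The three tracks through a face meet
pairwise. So their parameters either all lie in $[0,0.014]$, or all lie in
$[-0.014,0]$, or are $0.008$, $0$ and $-0.008$. The left side of (A1) is thus at
most $\max\{0.014^2/3,\,0.008^2\}<0.0081^2$.
\end{proof}

\subsection{The numerical values}
The two tables are obtained by substituting \eqref{eq:position} and
\eqref{eq:crossings} in \eqref{eq:ET}--\eqref{eq:C}. The last column of each is
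an upper bound, and the other entries are rounded. The factor that multiplies
$-q$ in \eqref{eq:ET} is positive for every active track, so we may replace $q$
by its lower bound \eqref{eq:q}.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$j$&$\eta$&$x_0$&$M(\nu)$&$\sin\nu x_0$&$\cos\nu x_0$&$1-\eta\cot\eta$&$\kappa$
&$10^6E_T$\\
\hline
3&0.30622&0.54759&2.0702&0.8784&$-0.4779$&0.031455&0.1454&$<-2.23$\\
4&0.20302&0.32739&0.8430&0.9448&0.3276&0.013776&0.0602&$<-0.91$\\
5&0.16252&0.15381&0.5286&0.5490&0.8358&0.008820&0.0380&$<-0.18$\\
\hline
\end{tabular}
\caption{The tracks $T_j$. Each row occurs six times.}
\label{tab:tracks}
\end{table}

\begin{table}[H]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
pair&$\epsilon$&$X$&$\tilde X$&$\cosh d$&$Q$&$K$&$L+\tilde L$&$C$&$C^*$
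&$10^6E_{T,\tilde T}$\\
\hline
$(3,4)$&$1$&$-0.9633$&0.0883&4.979&0.01378&$-0.03002$&0.0439&$-0.00616$&0.00183
&$<-0.84$\\
$(4,5)$&$1$&$-0.7431$&0.2619&6.393&0.00828&$-0.02279$&0.0247&$-0.00389$&0.00103
&$<-0.32$\\
$(3,5)$&$-1$&$-1.7948$&1.0934&10.257&0.00319&$-0.00909$&0.0091&$-0.00078$
&0.00050&$<-0.03$\\
$(5,-5)$&$-1$&$-1.4010$&1.4010&13.304&0.00189&$-0.00568$&0.0054&$-0.00045$
&0.00037&$<0.06$\\
\hline
\end{tabular}
\caption{The crossings. The last row occurs three times, and the others six
times.}
\label{tab:pairs}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the function of Section~\ref{sec:deform} for the parameters
\eqref{eq:parameters}. Reflection in the line through $0$ and $v$ changes the
signs of $s$ and $x_0$ and interchanges the two members of each pair. It
therefore preserves $E_T$ and $E_{T,\tilde T}$. By Lemma~\ref{lem:config},
Proposition~\ref{prop:master} and the tables,
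\[
10^6\log\frac{b(f)}{\AG}
<-6(2.23+0.91+0.18)-6(0.84+0.32+0.03)+3\cdot0.06+1.87=-25.01.
\]
Hence $\B\leq b(f)<\AG\exp(-2.5\times10^{-5})=0.4718498\ldots$.
\end{proof}

\section{Higher orders of branching}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Replace the tiling of Section~\ref{sec:surface} by the tiling with angles
$\pi/(3N)$. Define $F$, the tracks, $\ell$, $\nu$, $\sigma$, $\xi$ and $c_n$ as
before. Now $F$ has local degree $N$ at the vertices, and $A_N=r_0/|F'(0)|$.

Apply \eqref{eq:G} with a single active track $T$ that does not cross $\Delta_0$,
and with a small parameter $s$. The proofs of Lemma~\ref{lem:face} and
Proposition~\ref{prop:radius} are unchanged, except that the angle sum at a
vertex is $2\pi N$. Away from the vertices $G$ is locally injective. So all
critical points of $f$ have local degree $N$, and $b(f)\leq A_N|H'(0)|$.
Formulas \eqref{eq:exact} and \eqref{eq:first} also remain valid, and they give
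\[
\log|H'(0)|=\frac{\ell s}{2\pi}\Ima Z_T+O(s^2).
\]
Since $s$ may have either sign, it is enough to find such a track with
$\Ima Z_T\neq0$.

The symmetries again give $c_n\in\R$ and $c_{-n}=(-1)^nc_n$. Hence
\[
\Ima Z_T=\sum_{n\geq1}c_n\bigl(I(n\nu)-(-1)^nI(-n\nu)\bigr)\sin n\nu x_0.
\]
The $c_n$ do not depend on the track, and they are summable because $\xi$ is
analytic on $T$. Some $c_n$ with $n\geq1$ is nonzero. Otherwise $dF/d\zeta$
would be a nonzero constant, although $F$ has critical points. As $\eta\to0$,
the quotient $I(\lambda)/\eta^2$ is bounded uniformly in $\lambda$ by
\eqref{eq:k}, and by \eqref{eq:I} it tends to
\[
I_0(\lambda)=-\frac{2\pi\lambda(1+\lambda^2)e^{-\pi\lambda/2}}{3\sinh\pi\lambda}.
\]
We have $|I_0(\lambda)|\ne|I_0(-\lambda)|$ for $\lambda>0$. So
$\eta^{-2}\Ima Z_T$ converges, uniformly in $x_0$, to a continuous function that
is nonzero at some point $x_*$.

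Fix a track and its strip coordinate. The faces have bounded hyperbolic
diameter, so some sequence of face centers converges to the boundary point
$x_*-i\pi/2$. Move each of these centers to $0$ by an orientation-preserving
symmetry of the tiling. The images of the fixed track are tracks with
$\eta\to0$ and $x_0\to x_*$. All but finitely many of them miss $\Delta_0$ and
satisfy $\Ima Z_T\ne0$.
\end{proof}

\end{document}
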